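\documentclass{amsart}

\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{que}[thm]{Question}

\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}

\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\newcommand{\Diff}{\mathrm{Diff}}
\newcommand{\intr}{\operatorname{int}}
\newcommand{\SO}{\mathrm{SO}}
\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\AKMR}{Auckly--Kim--Melvin--Ruberman}

\begin{document}

\title{A short construction of infinite nonabelian corks}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Masuda's theorem on $G$-corks, generalized $G$-corks and
weakly equivariant $G$-corks, where $G$ is an extension of $\Z^m$ by a finite group.
All of these corks come from one construction.
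In the weakly equivariant case, the simple connectivity of the configuration space
of $\R^3$ replaces an induction over iterated wreath products.
As a result, the finite group no longer has to be solvable.
\end{abstract}

\maketitle

\section{Introduction}
\label{sec:intro}

A closed topological $4$-manifold may carry infinitely many smooth structures,
and one would like to know how they are related.
Akbulut \cite{akbulut} found that the smooth structure can be changed by removing
a compact contractible submanifold and gluing it back by an involution of its boundary.
This operation is known as a cork twist.
By work of Curtis--Freedman--Hsiang--Stong \cite{cfhs} and Matveyev \cite{matveyev},
it relates any two homeomorphic closed simply connected $4$-manifolds.

One can replace the involution by a group $G$ of boundary diffeomorphisms,
or of their isotopy classes.
This leads to $G$-corks and to weakly equivariant $G$-corks.
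Finite cyclic groups were treated by Tange \cite{tange-finite}.
\AKMR{} \cite{akmr} treated the finite subgroups of $\SO(4)$,
and introduced the weak notion.
The group $\Z$ was realized by Gompf \cite{gompf}, and $\Z^m$ by Tange \cite{tange}.
Masuda \cite{masuda} then obtained the first infinite nonabelian examples,
by inserting Gompf's cork into the construction of \cite{akmr}.
Our purpose is to simplify the proof of his main theorem.

Masuda gives separate constructions for $G$-corks, generalized $G$-corks and
weakly equivariant $G$-corks, and the last is much the longest.
He lets a cyclic group act up to isotopy on a tree of $4$-balls,
using a relation among Dehn twists.
He grafts such trees together to handle iterated wreath products,
and builds a larger tree to create a free orbit.
Finally, he embeds a given finite solvable group in an iterated wreath product.

We replace these four steps by one observation.
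Place small balls in $\R^3$ and permute them by moving them along paths,
\emph{without ever rotating them}.
Any two such motions with the same outcome are homotopic,
so the permutations act up to isotopy and no relation has to be checked.
What remains is a three-line computation in a diffeomorphism group,
which is the same for all types of corks.
We obtain the following.

\begin{thm}
\label{thm:main}
Let $1\to\Z^m\to G\to H\to1$ be an exact sequence of groups,
with $m\ge0$ and $H$ finite. Then there exist
\begin{enumerate}
\item a $G$-cork, provided that $H$ is a subgroup of $\SO(4)$;
\item a generalized $G$-cork;
\item a weakly equivariant $G$-cork;
\item a Stein weakly equivariant $H$-cork.
\end{enumerate}
Each of them has an effective embedding in a closed $4$-manifold.
\end{thm}

\noindent This is \cite[Theorem 1.1]{masuda}, except that (3) and (4)
are proved there only for solvable $H$.
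Part (4) answers \cite[Question 4.10]{masuda} for finite groups.
Masuda's further application to exotic $\R^4$'s is not considered here.

As in \cite{masuda}, the corks in (1) and (3) are boundary sums of copies of
Gompf's cork, and those in (4) are boundary sums of copies of Akbulut's cork.
Gauge theory enters through the same two earlier results as in \cite{masuda},
Theorems \ref{thm:tange} and \ref{thm:akmr} below.
They supply disjoint corks whose twists can be told apart,
and they involve no action permuting these corks.
No result of \cite{masuda} is used.

We do, however, keep two ideas from earlier work.
The plan of combining permutations of Gompf's corks with the
Krasner--Kaloujnine embedding \cite{kk} is Masuda's,
and our hubs are a variant of his blocks.
The conjugation in Proposition \ref{prop:main} is an algebraic form of the
trick of \cite{akmr}, where a shrunken copy of one summand is twisted.
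The observation above is an instance of point pushing (cf.\ \cite{birman}),
and its consequence for $3$-manifolds is known:
the exchanges of identical summands in a connected sum form a symmetric group
of mapping classes \cite[Section 2]{sorkin-surya}.
Our contribution is its use for corks, together with the uniform construction.

Section \ref{sec:pre} contains a formula for group extensions,
the definitions, and the results we quote.
In Section \ref{sec:cork} we give the construction and deduce (1) and (2).
In Section \ref{sec:weak} we deduce (3) and (4).

\section{Preliminaries}
\label{sec:pre}

Manifolds are smooth, connected and oriented.
Diffeomorphisms and embeddings of codimension zero preserve orientations.
We write $\mathcal D(M)$ for the group of isotopy classes in $\Diff(M)$.

\subsection{Group extensions}
Fix an exact sequence as in Theorem \ref{thm:main},
and write $\bar g\in H$ for the image of $g\in G$.
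The group $H$ acts on the finite set
\[
I:=H\times\{0,1,\dots,m\}
\]
by $h(x,j)=(hx,j)$, and on $\Z^I$ by $(hv)(i)=v(h^{-1}i)$.
Let $\delta_h\in\Z^I$ be the basis vector at $(h,0)$, so that $h\delta_1=\delta_h$.

Choose a set-theoretic section $s\colon H\to G$.
For $g\in G$ and $x\in H$, the element $s(x)^{-1}g\,s(\bar g^{-1}x)$ lies in $\Z^m$.
Define $a_g\in\Z^I$ by letting $a_g(x,1),\dots,a_g(x,m)$ be the coordinates
of this element and putting $a_g(x,0)=0$.
This is the formula of Krasner--Kaloujnine \cite{kk}, with one spare coordinate.

\begin{lem}
\label{lem:cocycle}
We have $a_{gg'}=a_g+\bar g\,a_{g'}$ for all $g,g'\in G$.
The vectors $a_g+\delta_{\bar g}$, $g\in G$, are pairwise distinct.
\end{lem}

\begin{proof}
With $y=\bar g^{-1}x$, the first claim is the identity
\[
s(x)^{-1}gg'\,s(\bar g'^{-1}y)
=\bigl(s(x)^{-1}g\,s(y)\bigr)\bigl(s(y)^{-1}g'\,s(\bar g'^{-1}y)\bigr).
\]
The coordinates $(x,0)$ of $a_g+\delta_{\bar g}$ determine $\bar g$.
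The other coordinates determine $s(1)^{-1}g\,s(\bar g^{-1})$, and hence $g$.
\end{proof}

\subsection{Corks}
Let $T$ be a compact codimension zero submanifold of a closed $4$-manifold $X$,
and let $\varphi\in\Diff(\partial T)$.
The \emph{twist} $X_\varphi$ is obtained from $X-\intr T$ and $T$
by gluing each point $p$ in the boundary of $T$ to the point $\varphi(p)$ of $X-\intr T$.
Up to diffeomorphism it depends only on the isotopy class of $\varphi$.
It again contains $T$, and the definition gives
\begin{equation}
\label{eq:twist}
(X_\varphi)_\psi=X_{\varphi\psi},\qquad
X_{\varphi\psi}\cong X_\varphi\ \text{ if $\psi$ extends to a diffeomorphism of $T$.}
\end{equation}

Our terminology is that of \cite{akmr,masuda}.
A \emph{cork} $(C,f)$ is a compact contractible $4$-manifold $C$ with a
diffeomorphism $f$ of $\partial C$.
A \emph{$G$-cork} is a compact contractible $4$-manifold $T$ with a homomorphism
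$\omega\colon G\to\Diff(\partial T)$ such that no $\omega(g)$ with $g\ne1$
extends to a diffeomorphism of $T$.
For a \emph{weakly equivariant $G$-cork}, the target of $\omega$ is
$\mathcal D(\partial T)$ instead.
For a \emph{generalized $G$-cork}, the target is $\Diff(\partial T)$,
and contractibility is replaced by the condition that every $\omega(g)$
extends to a homeomorphism of the connected manifold $T$.
In each case, an embedding of $T$ in a closed $4$-manifold $Y$ is \emph{effective}
if the twists $Y_{\omega(g)}$, $g\in G$, are pairwise nondiffeomorphic.
By \eqref{eq:twist}, the non-extension condition follows from the existence
of an effective embedding.

Given a cork $(C,f)$, disjoint copies $C_i\subset X$ of $C$,
and a vector of integers $v=(v(i))$,
let $X(v)$ be the result of twisting each $C_i$ by $f^{v(i)}$.
We quote three results.

\begin{thm}[Tange {\cite[Theorem 1 and its proof]{tange}}]
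\label{thm:tange}
Let $(C,f)$ be Gompf's cork $C(1,1;-1)$ from \cite{gompf}.
For each $n\ge1$, some closed $4$-manifold $X$ contains $n$ disjoint copies of $C$
such that the manifolds $X(v)$, $v\in\Z^n$, are pairwise nondiffeomorphic.
\end{thm}

\begin{thm}[\AKMR{} {\cite[Lemma 2.2]{akmr}}]
\label{thm:akmr}
For each $n\ge1$, there are a cork $(C,f)$ and a closed $4$-manifold $X$
containing $n$ disjoint copies of $C$ such that the manifolds $X(v)$,
for $v$ in the standard basis of $\Z^n$, are pairwise nondiffeomorphic.
Here $C$ is a boundary sum of copies of Akbulut's cork, and is Stein.
\end{thm}

\begin{thm}[Freedman {\cite{freedman}}; see also {\cite[Section 1]{gompf}}]
\label{thm:freedman}
For every cork $(C,f)$, the map $f$ extends to a homeomorphism of $C$.
\end{thm}

\section{Constructing $G$-corks}
\label{sec:cork}

We attach corks indexed by $I$ to a central piece that permutes them.
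Let $B_+$ be the closed unit half-ball in $\R^4_+:=\R^3\times[0,\infty)$.
A \emph{half-ball} in a $4$-manifold $W$ is an embedding $B_+\to W$
under which the preimage of $\partial W$ is the flat face.

\begin{defn}
\label{def:hub}
A \emph{hub} is a compact $4$-manifold $W\subset\R^4$ with connected boundary,
equipped with disjoint half-balls $b_i$ $(i\in I)$ and diffeomorphisms
$u_h\in\Diff(W)$ $(h\in H)$ such that, for all $h,k\in H$ and $i\in I$,
\begin{itemize}
\item[(a)] $u_h\circ b_i=b_{hi}$;
\item[(b)] $u_hu_k$ is isotopic to $u_{hk}$ relative to the half-balls.
\end{itemize}
The hub is \emph{strict} if $u_hu_k=u_{hk}$ for all $h,k\in H$.
\end{defn}

\begin{prop}
\label{prop:main}
Let $W$ be a hub, let $(C,f)$ be a cork, and let $C_i$ $(i\in I)$ be disjoint
copies of $C$ in a closed $4$-manifold $X$.
Let $T$ be the boundary sum of $W$ and all the $C_i$.
Then there are an embedding of $T$ in a closed $4$-manifold $Y$ and a map
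$\omega\colon G\to\Diff(\partial T)$ with the following properties.
\begin{itemize}
\item[(i)] The map $\omega$ induces a homomorphism $G\to\mathcal D(\partial T)$.
If the hub is strict, then $\omega$ is itself a homomorphism.
\item[(ii)] $Y_{\omega(g)}\cong X(a_g+\delta_{\bar g})$ for every $g\in G$.
\item[(iii)] Every $\omega(g)$ extends to a homeomorphism of $T$.
\end{itemize}
\end{prop}

\begin{proof}
After an isotopy, which does not affect the manifolds $X(v)$,
we may assume that $f$ is the identity near a $3$-ball $D\subset\partial C$.
Form $T$ by joining the flat face of $b_i$ to the copy of $D$ in $\partial C_i$
with a $1$-handle, using the same attaching maps in the coordinates of $B_+$
and $C$ for every $i$.
Embed $W$ in a $4$-ball of $X$ missing the $C_i$.
The complement of $W$ and the $C_i$ is connected,
so the handles can be embedded along disjoint arcs.
Thus $T\subset X$.

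By (a), $u_h$ extends to a diffeomorphism of $T$ that carries $C_i$ and its handle
identically onto $C_{hi}$ and its handle.
The isotopies in (b) extend in the same manner.
We keep the name $u_h$ for the resulting diffeomorphism of $\partial T$.
For $v\in\Z^I$, let $f^v\in\Diff(\partial T)$ be $f^{v(i)}$ on each
$\partial C_i-D$ and the identity elsewhere. Then
\[
f^vf^w=f^{v+w},\qquad u_hf^v=f^{hv}u_h,\qquad X_{f^v}\cong X(v).
\]
The last formula holds because both sides are obtained by cutting $X$ along the
pieces $\partial C_i-D$ and regluing by $f^{v(i)}$.

Now put
\[
\rho(g):=f^{a_g}u_{\bar g},\qquad t:=f^{\delta_1},\qquad
\omega(g):=t^{-1}\rho(g)\,t,\qquad Y:=X_t.
\]
By Lemma \ref{lem:cocycle},
\[
\rho(g)\rho(g')=f^{a_g+\bar ga_{g'}}u_{\bar g}u_{\bar g'}
=f^{a_{gg'}}u_{\bar g}u_{\bar g'}.
\]
This is isotopic to $\rho(gg')$, and equal to it if the hub is strict.
Conjugating by $t$ gives (i).
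Next, $t\,\omega(g)=\rho(g)\,t=f^{a_g+\delta_{\bar g}}u_{\bar g}$,
and $u_{\bar g}$ extends over $T$. So \eqref{eq:twist} gives (ii):
\[
Y_{\omega(g)}=X_{t\,\omega(g)}\cong X(a_g+\delta_{\bar g}).
\]
Finally, $f^v$ extends to a homeomorphism of $T$, given by
Theorem \ref{thm:freedman} on each $C_i$ and by the identity on $W$ and the handles.
Since $u_{\bar g}$ also extends, (iii) follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main} (1) and (2)]
For (1), let $H$ act linearly on $W=B^4$.
For (2), choose a closed surface whose fundamental group surjects onto $H$,
let $\Sigma$ be the associated regular cover,
and let $H$ act on $W=\Sigma\times D^2\subset\R^4$ by deck transformations.

In both cases, the points with trivial stabilizer form a nonempty open subset
of $\partial W$.
Choose $m+1$ of them in different orbits, and take small half-balls
$b_{(1,0)},\dots,b_{(1,m)}$ around them.
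Let $u_h$ be the action of $h$, and put $b_{(h,j)}:=u_h\circ b_{(1,j)}$.
This makes $W$ a strict hub.
Apply Proposition \ref{prop:main} to the corks of Theorem \ref{thm:tange} with $n=|I|$.
By (ii) and Lemma \ref{lem:cocycle}, the embedding $T\subset Y$ is effective.
By (i) and (iii), $(T,\omega)$ is a generalized $G$-cork.
When $W=B^4$, the manifold $T$ is contractible, so it is a $G$-cork.
\end{proof}

\section{Constructing weakly equivariant $G$-corks}
\label{sec:weak}

It remains to find a contractible hub for an arbitrary finite group.

\begin{lem}
\label{lem:ball}
For every finite group $H$ and every $m\ge0$, the ball $B^4$ can be made into a hub.
\end{lem}

\begin{proof}
Identify the complement of a boundary point in $B^4$ with $\R^4_+$,
so that compactly supported diffeomorphisms and isotopies of $\R^4_+$ extend to $B^4$.
Regard $\R^3$ as the boundary of $\R^4_+$, and let
\[
U:=\{x\in(\R^3)^I : |x_i-x_j|>3\text{ whenever }i\ne j\}.
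\]
This space is connected and simply connected.
Indeed, the space $U'\supset U$ of tuples of distinct points is so,
being the complement of finitely many linear subspaces of codimension three.
Hence a map $\gamma\colon S^d\to U$ with $d\le1$ extends to a map $B^{d+1}\to U'$.
Multiplication by a large number $\lambda$ moves this extension into $U$,
and the maps $r\gamma$, $1\le r\le\lambda$, stay in $U$.

Fix a smooth function $\beta$ on $\R^4$ with $\beta(y)=1$ for $|y|\le1$
and $\beta(y)=0$ for $|y|\ge2$.
A smooth path $x\colon[0,1]\to U$ defines a time-dependent vector field
\[
V_\tau(y):=\sum_{i\in I}\beta\bigl(y-x_i(\tau)\bigr)\,\dot x_i(\tau)
\]
on $\R^4_+$, compactly supported and tangent to the boundary.
Let $F_x$ be its time-one map.
For $z\in B_+$, the curve $\tau\mapsto x_i(\tau)+z$ is an integral curve, so
\begin{equation}
\label{eq:push}
F_x(x_i(0)+z)=x_i(1)+z.
\end{equation}

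Fix $p\in U$ and put $b_i(z):=p_i+z$.
For each $h\in H$, choose a smooth path $x^h$ in $U$ from $p$ to $(p_{hi})_{i\in I}$,
constant near its ends, and put $u_h:=F_{x^h}$.
Then \eqref{eq:push} gives condition (a).

For (b), note that relabeling the points does not change the vector field.
So the path $(x^h_{ki})_{i\in I}$, which runs from $(p_{ki})_{i\in I}$ to
$(p_{hki})_{i\in I}$, also has time-one map $u_h$.
Traversing $x^k$ and then this path, we get a path from $p$ to $(p_{hki})_{i\in I}$
with time-one map $u_hu_k$.
As $U$ is simply connected, it is smoothly homotopic to $x^{hk}$ with fixed endpoints.
The time-one maps along the homotopy form a compactly supported isotopy
from $u_hu_k$ to $u_{hk}$.
By \eqref{eq:push}, it is constant on the half-balls.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main} (3) and (4)]
Use the hub $B^4$ of Lemma \ref{lem:ball} in Proposition \ref{prop:main}.
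Then $T$ is contractible, and $\omega$ induces a homomorphism
$G\to\mathcal D(\partial T)$.

For (3), take the corks of Theorem \ref{thm:tange} with $n=|I|$.
The embedding $T\subset Y$ is effective by (ii) and Lemma \ref{lem:cocycle}.

For (4), let $m=0$ and $G=H$, and take the corks of Theorem \ref{thm:akmr} with $n=|H|$.
Now $a_h=0$, so the manifolds $Y_{\omega(h)}\cong X(\delta_h)$
are pairwise nondiffeomorphic.
A boundary sum of Stein domains is Stein \cite{eliashberg}, so $T$ is Stein.
\end{proof}

We close with two remarks, neither of which is needed above.

\begin{rem}
A recent preprint of Teng \cite{teng} shows that $C(1,1;-1)$ is Stein.
Given this, the corks in (1) and (3) are Stein as well.
Then (4) becomes the case $m=0$ of (3), and Theorem \ref{thm:akmr} can be dispensed with.
\end{rem}

\begin{rem}
Masuda \cite[Question 4.10]{masuda} also asks whether every countable group
has a weakly equivariant cork. A count shows that this fails.
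There are countably many closed $3$-manifolds, and each has countably many
isotopy classes of diffeomorphisms.
So only countably many finitely generated groups can occur,
whereas there are uncountably many groups with two generators \cite{neumann}.
\end{rem}

\begin{que}
Which finitely generated groups, besides the virtually abelian ones,
have a weakly equivariant cork with an effective embedding?
\end{que}

\end{document}
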